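# Rado's covering problem for truncated cubes via almost cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

Rado's constant $f(K)$ of a symmetric convex body $K\subset\mathbb R^d$ is the largest share of the volume of a finite union of translates of $K$ that can always be retained by a pairwise disjoint subfamily. A classical averaging argument shows $f(K)\ge 2^{-d}\delta(K)$, where $\delta(K)$ is the translative packing density. Xie and Ge conjectured that this bound can be improved exponentially whenever the density is exponentially small: density $a^{-d}$ should force a Rado constant of order at least $(1+a)^{-d}$, rather than $(2a)^{-d}$.

We disprove this conjecture. For an explicit family of polytopes with exponentially small packing density, we determine both $f(K)$ and $\delta(K)$ up to a factor $1+e^{-\Omega(d)}$, and we find that the classical bound is asymptotically an equality. Moreover, the base $2a$ is best possible for every $a\in(1,1.1]$.

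We also determine the asymptotic packing density of the intersection of a cube and a Euclidean ball for a range of radii in which this density is exponentially small. Depending on the radius, the cubic or the body-centered cubic lattice is asymptotically optimal among all translative packings.

## 1 Introduction

Many arguments in analysis and geometry pass from a family of overlapping sets to a disjoint subfamily that keeps a fixed share of the covered volume. The standard example is Vitali's covering lemma. Radó [Rad28] asked for the optimal share for squares, and Rado [Rad49] extended the question to convex bodies.

For a symmetric convex body $K\subset\mathbb R^d$, *Rado's constant* $f(K)$ is the largest number with the following property. Every finite family of translates of $K$ has a pairwise disjoint subfamily whose union has at least $f(K)$ times the volume of the union of the whole family. Vitali's lemma gives $f(K)\ge3^{-d}$, and the translates through a common point give $f(K)\le 2^{-d}$. We refer to [DD26b] for a survey.

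For the cube, the upper bound is attained [Sok40, Rad49]. For the Euclidean ball $B^d$, recent work of Xie and Ge [XG26], Dall'Ara and Dumitrescu [DD26a], and Wengiel [Wen26] has led to the bounds $\frac12(3\sqrt3/2)^{-d}\le f(B^d)\le 2.447^{-d}$ for large $d$. The exponential order of $f(B^d)$ is unknown.

Rado's problem is tied to the translative packing density $\delta(K)$. An averaging argument, which Rado used for cubes and discs, yields

$$f(K)\ \ge\ 2^{-d}\,\delta(K).\tag{1}$$

This is an equality if $K$ tiles space. For the ball it loses an exponential factor, since $\delta(B^d)\le2^{-(0.599+o(1))d}$ [KL78]. Comparing the cube with the ball, Xie and Ge proposed that (1) can be strengthened as follows.

**Conjecture 1** ([XG26, Conjecture 6.1]). *Let $K_d\subset\mathbb R^d$, $d\ge1$, be convex bodies. Suppose that there are constants $C>0$, $k\ge0$ and $a\ge1$ with $\delta(K_d)\ge Cd^ka^{-d}$ for all $d$. Then there is a constant $C'>0$ with $f(K_d)\ge C'd^k(1+a)^{-d}$ for all $d$.*

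We show that the conjecture fails, already for symmetric polytopes, because (1) can be tight far away from tilings. The paper contributes the following.

- We give explicit polytopes of exponentially small packing density with $f(K)=(1+o(1))2^{-d}\delta(K)$, and we determine both sides asymptotically. To our knowledge, these are the first explicit symmetric bodies whose Rado constant has a known exponential order other than $2^{-d}$.
- We show that the base $2a$ provided by (1) is the optimal replacement for $1+a$ in Conjecture 1 for all $a\in(1,1.1]$.
- We identify asymptotically densest packings of the intersection of a cube with a cross-polytope or with a ball, in parameter ranges where the density is exponentially small.

### 1.1 Truncated and rounded cubes

For $p\in\{1,2\}$ and $z\in\mathbb R^d$, let $m_p(z)=\frac1d\sum_{k=1}^d|z_k|^p$. For $c>0$, set

$$K_{p,c}=\Big\{x\in\big[-\tfrac12,\tfrac12\big]^d \;\Big|\; m_p(2x)\le c\Big\}.$$

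We call $T_c=K_{1,c}$ a *truncated cube* and $R_c=K_{2,c}$ a *rounded cube*. Throughout, $c$ is fixed and $d$ grows.

The volume of $K_{p,c}$ is the probability that $\frac1d\sum_k U_k^p\le c$ for independent uniform $U_k\in[0,1]$. By Cramér's theorem [DZ98, Theorem 2.2.3],

$$\operatorname{vol}K_{p,c}=a_p(c)^{-d}e^{o(d)},\qquad\text{where}\quad \ln a_p(c)=\sup_{\theta\ge0}\Big(-\theta c-\ln\int_0^1e^{-\theta t^p}\,dt\Big).\tag{2}$$

The function $\ln a_p$ is convex and finite on $(0,\infty)$, hence continuous. It is positive for $c<\frac1{p+1}$ and zero otherwise. Thus $T_c$ has exponentially small volume for $c<\frac12$, and $R_c$ has exponentially small volume for $c<\frac13$.

The polytope $T_{1/2}$ is the Voronoi cell of the body-centered cubic lattice $\mathbb Z^d\cup(\mathbb Z^d+\frac12\mathbf 1)$. Decreasing $c$ moves its $2^d$ diagonal facets inwards.

### 1.2 Rado's constant via almost cliques

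Our main result is the following.

**Theorem 2.** *Let $c\in(\frac38,\frac12)$. Then*

$$2\operatorname{vol}T_c\ \le\ \delta(T_c)\ \le\ 2^df(T_c)\ \le\ \big(n+e^{-\Omega(d)}\big)\operatorname{vol}T_c,$$

*where $n=2$ if $c>0.445$, and $n=143$ otherwise.*

For $c\in(0.445,\frac12)$, all three inequalities are therefore asymptotic equalities. In the whole range, $f(T_c)=(2a_1(c))^{-d}e^{o(d)}$.

The same rate holds for the constant $F(K)$ that is defined with homothetic copies in place of translates. This is because $f(K)\ge F(K)\ge(e^{-1}+o(1))f(K)/(d\ln d)$ for symmetric $K$, by a theorem of Dall'Ara [Dal25, Theorem 2.2].

**Corollary 3.** *Let $a>1$ and $0<b<2\min\{a,1.1\}$. There are symmetric convex polytopes $K_d\subset\mathbb R^d$ and a constant $C>0$ such that $\delta(K_d)\ge Ca^{-d}$ for all $d\geq 1$, whereas $b^df(K_d)\to0$ exponentially fast. In particular, Conjecture 1 is false for every $a\in(1,1.2)$, and the base $2a$ is optimal for every $a\in(1,1.1]$.*

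We sketch the proof of Theorem 2. Disjoint subfamilies are the independent sets of the intersection graph of the translates. An upper bound on $f(K)$ thus requires a set $X$ of centers that has only small independent sets, but for which $X+K$ is large. If $X$ is a clique, then the Brunn–Minkowski inequality gives $\operatorname{vol}(X+K)\le2^d\operatorname{vol}K$, and we learn nothing beyond $f(K)\le2^{-d}$.

We use instead an *almost clique*, that is, a set whose independent sets have bounded size. Allowing just two independent points already gains an exponential factor. The reason is that a typical point $y\in[-1,1]^d$ can be written in many ways as a sum $x+u$ of two points of the unit cube. We choose a splitting in which $u$ is short enough to lie in $T_c$. The summands $x$ are then longer than typical points of the cube, but their coordinates cluster at two values. This clustering keeps any three of them from being pairwise far apart. As a result, $X+T_c$ fills almost all of $[-1,1]^d$.

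The closest earlier construction is due to Dall'Ara and Dumitrescu [DD26a]. They bound $f(B^d)$ by placing centers in a larger ball and applying bounds for spherical codes. We bound independent sets by averaging pairwise distances, an idea that goes back to Blichfeldt [Bli29], Rankin [Ran55] and Plotkin [Plo60].

### 1.3 Densest packings

Few convex bodies have a known packing density (see [BK10] for three dimensions). For high-dimensional balls, superballs and cross-polytopes, the published upper and lower bounds differ by exponential factors [KL78, EOR91, FFV15, SSSZ20]. We are not aware of an earlier explicit family of symmetric convex bodies whose density is exponentially small and known up to a subexponential factor.

Theorem 2 provides such a family. For the packing problem alone, the range of $c$ can be enlarged.

**Theorem 4.** *If $c\in(\frac49,\frac12)$, then $\delta(T_c)=(2+e^{-\Omega(d)})\operatorname{vol}T_c$. If $c\in(\frac13,\frac12)$, then $\delta(T_c)=\Theta(\operatorname{vol}T_c)$.*

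For rounded cubes, the asymptotically optimal lattice changes at $c=\frac14$.

**Theorem 5.** *Let $c\in(\frac16,\frac13)$. Then*

$$\operatorname{vol}R_c\ \le\ \delta(R_c)\ \le\ \Big(\Big\lfloor\frac1{6c-1}\Big\rfloor+e^{-\Omega(d)}\Big)\operatorname{vol}R_c .$$

*In particular, $\delta(R_c)=(1+e^{-\Omega(d)})\operatorname{vol}R_c$ for $c\in(\frac14,\frac13)$. Moreover, $\delta(R_c)=(2+e^{-\Omega(d)})\operatorname{vol}R_c$ for $c\in(\frac29,\frac14]$.*

Both proofs count the centers of a packing in a randomly translated cube, which we call a *window*. For Theorem 5, a worst-case bound for a single window is too weak. Instead, we show that crowded windows are rare. After resampling a block of coordinates of a crowded window, one of its points has, with constant probability, an exponentially unlikely position inside the window.

A discrete analogue of these problems was studied by Dalai [Dal14], Dalai and Polyanskiy [DP15], and Cullina, Dalai and Polyanskiy [CDP16]. They delete from a strong graph power all edges between words at large Hamming distance. For several graphs, they show that the exponential rate of the independence number does not increase beyond a so-called Plotkin point. Theorems 4 and 5 exhibit this phenomenon for convex bodies and, in part of the range, determine the leading constant as well.

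### 1.4 Discussion and future directions

Corollary 3 leaves open for which $a$ the base $2a$ is optimal. By Vitali's bound, this cannot be the case for $a>\frac32$. The value $1.1$ comes from one convenient splitting, and we have not optimized it. Our results say nothing new about $f(B^d)$.

For packings, we do not locate the Plotkin point, that is, the smallest $c$ beyond which $\mathbb Z^d$ is optimal up to a subexponential factor. By Theorems 4 and 5 and Section 5.3, it lies in $[\frac14,\frac13]$ for truncated cubes and in $[\frac18,\frac16]$ for rounded cubes. It is also open whether the body-centered cubic lattice remains asymptotically optimal for $T_c$ down to $c>\frac13$, and for $R_c$ down to $c>\frac16$.

## 2 Preliminaries

We write $J=(-\frac12,\frac12)$, $t_+=\max\{t,0\}$ and $\mathbf 1=(1,\dots,1)$. Convex bodies are compact, have non-empty interior, and are symmetric about the origin. The notation $e^{-\Omega(d)}$ stands for a number in $[0,e^{-\kappa d}]$ for all large $d$, where $\kappa>0$ does not depend on $d$.

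We use Hoeffding's inequality [Hoe63] in the following form. If $\xi_1,\dots,\xi_n$ are independent and identically distributed in $[-G,G]$, then their mean exceeds its expectation by at least $t>0$ with probability at most $e^{-nt^2/(2G^2)}$.

### 2.1 Separated sets

A set $P\subset\mathbb R^d$ is *$K$-separated* if $x-x'\notin\operatorname{int}(2K)$ for all distinct $x,x'\in P$. This means that the translates $x+K$ have disjoint interiors. Let $\alpha_K(X)$ be the largest size of a $K$-separated subset of $X$. The packing density is

$$\delta(K)=\rho(K)\operatorname{vol}K,\qquad\text{where}\quad\rho(K)=\lim_{L\to\infty}L^{-d}\alpha_K([0,L]^d).$$

For the bodies of Section 1.1, two distinct points $x,x'$ are $K_{p,c}$-separated if and only if

$$\|x-x'\|_\infty\ge1\quad\text{or}\quad m_p(x-x')\ge c.\tag{3}$$

### 2.2 Classical lower bounds

For completeness, we prove (1).

**Lemma 6.** *Every symmetric convex body $K\subset\mathbb R^d$ satisfies $f(K)\ge2^{-d}\delta(K)$.*

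*Proof.* Let $U$ be the union of a finite family of translates of $K$, and let $\lambda>2$. Let $P\subset[0,L]^d$ be a largest $K$-separated set. We have

$$\int|(y+\lambda P)\cap U|\,dy=|P|\operatorname{vol}U .$$

The integrand vanishes outside $U-[0,\lambda L]^d$, and this set has volume $(1+o(1))(\lambda L)^d$ as $L\to\infty$. Hence, for some $y$, at least $(\lambda^{-d}\rho(K)-o(1))\operatorname{vol}U$ points of $y+\lambda P$ lie in $U$.

For each such point $q$, select a member of the family that contains $q$. This member lies in $q+2K$. Since $\lambda>2$, the sets $q+2K$ are pairwise disjoint, and so are the selected members. Letting $L\to\infty$ and then $\lambda\to2$ proves the claim. ∎

Our packings come from Construction A of Leech and Sloane [LS71].

**Lemma 7.** *Let $\mathcal C\subseteq\{0,1\}^d$ have minimum Hamming distance at least $2^pcd$. Then $\rho(K_{p,c})\ge|\mathcal C|$. In particular, $\rho(K_{p,c})\ge1$ for all $c$, and $\rho(K_{p,c})\ge2$ for $c\le2^{-p}$.*

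*Proof.* The set $\frac12\mathcal C+\mathbb Z^d$ has $|\mathcal C|$ points per unit volume. Let $z\neq0$ be a difference of two of its points with $\|z\|_\infty<1$. Then $z$ has entries in $\{0,\pm\frac12\}$, and its support is the set on which two distinct codewords differ. Thus $m_p(z)\ge c$, and (3) holds.

For the last statement, take $\mathcal C=\{0\}$ and $\mathcal C=\{0,\mathbf 1\}$. ∎

## 3 Almost cliques

We first record how an almost clique bounds the packing density and Rado's constant. The second bound is obtained by discretizing the almost clique.

**Lemma 8.** *Let $X\subseteq J^d$ be open and non-empty with $\alpha_K(X)\le n$. Then*

$$\rho(K)\le\frac{n}{\operatorname{vol}X}\qquad\text{and}\qquad f(K)\le\frac{n\operatorname{vol}K}{\operatorname{vol}(X+K)}.$$

*Proof.* For a $K$-separated set $P\subset[0,L]^d$, we have

$$|P|\operatorname{vol}X=\int|P\cap(y+X)|\,dy\le n(L+1)^d .$$

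This gives the first bound.

Since $X$ is open, $X+K$ is the union of the open sets $x+\operatorname{int}K$ with $x\in X$. Given $\varepsilon>0$, choose a compact subset of $X+K$ with volume at least $\operatorname{vol}(X+K)-\varepsilon$. It is covered by finitely many translates $x+K$ with $x\in X$.

Pairwise disjoint translates have $K$-separated centers. Hence every disjoint subfamily of this finite family has at most $n$ members. Letting $\varepsilon\to0$ gives the second bound. ∎

We construct almost cliques from one-dimensional inequalities. For an integer $M\ge2$, we call a continuous function $\psi\colon[-\frac12,\frac12]\to\mathbb R$ a *$(p,M)$-majorant* if, for all $t_1,\dots,t_M\in J$,

$$\frac1{M(M-1)}\sum_{i\ne j}|t_i-t_j|^p\ \le\ \frac1M\sum_{i=1}^M\psi(t_i).\tag{4}$$

We associate with $\psi$ the open set

$$X_\psi=\Big\{x\in J^d\;\Big|\;\frac1d\sum_{k=1}^d\psi(x_k)<c\Big\}.$$

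**Lemma 9.** *If $\psi$ is a $(p,M)$-majorant, then $\alpha_{K_{p,c}}(X_\psi)\le M-1$. Moreover, let $Z$ be a random variable in $J$ with $\mathbb E\psi(Z)<c$. Then a vector of $d$ independent copies of $Z$ lies in $X_\psi$ with probability $1-e^{-\Omega(d)}$.*

*Proof.* Suppose that $X_\psi$ contains $M$ separated points. Any two of them have $\ell_\infty$-distance less than $1$. By (3), their difference satisfies $m_p\ge c$.

Apply (4) in each coordinate and average over the coordinates. The left-hand side becomes at least $c$, and the right-hand side becomes less than $c$. This is a contradiction.

The second claim is Hoeffding's inequality. ∎

We use two kinds of majorants. The first is tailored to three points. The second expresses the well-known fact that $|s-t|^p$ is a kernel of negative type.

**Lemma 10.**

*(a) For every $r\ge0$, the function $\psi(t)=\frac43r+2(|t|-r)_+$ is a $(1,3)$-majorant.*

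*(b) Let $p\in\{1,2\}$ and $M\ge2$, and let $Z,Z'$ be independent and identically distributed in $J$. Then*

$$\psi(t)=\frac M{M-1}\big(2\,\mathbb E|t-Z|^p-\mathbb E|Z-Z'|^p\big)$$

*is a $(p,M)$-majorant, and $\mathbb E\psi(Z)=\frac M{M-1}\mathbb E|Z-Z'|^p$.*

*Proof.* For (a), assume $t_1\le t_2\le t_3$. The left-hand side of (4) equals $\frac23(t_3-t_1)$. Further,

$$t_3-t_1\le|t_3|+|t_1|\le2r+\sum_{i=1}^3(|t_i|-r)_+ .$$

Multiplying by $\frac23$ gives (4).

For (b), let $V$ and $V'$ be drawn uniformly from the list $t_1,\dots,t_M$, independently of each other and of $Z$. Consider

$$2\,\mathbb E|V-Z|^p-\mathbb E|V-V'|^p-\mathbb E|Z-Z'|^p .$$

For $p=2$, this equals $2(\mathbb EV-\mathbb EZ)^2$. For $p=1$, it equals $2\int(\Pr[V\le r]-\Pr[Z\le r])^2\,dr$. In both cases it is non-negative.

The left-hand side of (4) is $\frac M{M-1}\mathbb E|V-V'|^p$, and the right-hand side is $\mathbb E\psi(V)$. This proves (4). The formula for $\mathbb E\psi(Z)$ is immediate. ∎

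## 4 Truncated cubes

### 4.1 Splitting the doubled cube

For $\tau\in(0,\frac12)$, let $\sigma_\tau\colon(-1,1)\to J$ be the odd function given by

$$\sigma_\tau(y)=\begin{cases}y&\text{if }0\le y\le\tau,\\ \tau&\text{if }\tau\le y\le\tau+\frac12,\\ y-\frac12&\text{if }\tau+\frac12\le y<1.\end{cases}$$

Note that $|y-\sigma_\tau(y)|\le\frac12$ for all $y\in(-1,1)$.

**Lemma 11.** *Let $Y$ be uniform in $(-1,1)$, let $Z=\sigma_\tau(Y)$, and let $Z'$ be an independent copy of $Z$. Then*

$$2\,\mathbb E|Y-Z|=\frac34-\tau,\qquad 2\,\mathbb E(|Z|-\tau)_+=\Big(\frac12-\tau\Big)^2,\qquad\mathbb E|Z-Z'|=\frac5{24}+\frac\tau4+\frac{\tau^2}2 .$$

*Proof.* The variable $|Y|$ is uniform in $[0,1)$. The three intervals in the definition of $\sigma_\tau$ contribute $0$, $\frac18$ and $\frac12(\frac12-\tau)$ to $\mathbb E|Y-Z|$. This gives the first identity.

Only the third interval contributes to $\mathbb E(|Z|-\tau)_+$, and its contribution is $\frac12(\frac12-\tau)^2$. This gives the second identity.

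For the third identity, let $q(r)=\Pr[|Z|\le r]$. We have $q(r)=r$ for $0\le r<\tau$, and $q(r)=r+\frac12$ for $\tau\le r<\frac12$. Since $Z$ is symmetric,

$$\mathbb E|Z-Z'|=2\int\Pr[Z\le r]\Pr[Z>r]\,dr=\int_0^{1/2}\big(1-q(r)^2\big)\,dr=\frac12-\frac{\tau^3}3-\frac{1-(\tau+\frac12)^3}3 .$$

Expanding the cube yields the claim. ∎

**Lemma 12.** *Let $Z$ be as in Lemma 11, and let $\psi$ be a $(1,M)$-majorant. If $\frac34-\tau<c$ and $\mathbb E\psi(Z)<c$, then*

$$f(T_c)\le\big(M-1+e^{-\Omega(d)}\big)\,2^{-d}\operatorname{vol}T_c .$$

*Proof.* Let $y$ be uniform in $(-1,1)^d$. Define $x$ by $x_k=\sigma_\tau(y_k)$, and set $u=y-x$.

By Lemma 9, we have $x\in X_\psi$ with probability $1-e^{-\Omega(d)}$. The vector $u$ always lies in $[-\frac12,\frac12]^d$. Its coordinates are independent, and $\mathbb E\,m_1(2u)=\frac34-\tau<c$ by Lemma 11. By Hoeffding's inequality, $u\in T_c$ with probability $1-e^{-\Omega(d)}$.

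If both events occur, then $y\in X_\psi+T_c$. Therefore,

$$\operatorname{vol}(X_\psi+T_c)\ge\big(1-e^{-\Omega(d)}\big)2^d .$$

Lemma 9 also gives $\alpha_{T_c}(X_\psi)\le M-1$. The claim now follows from Lemma 8. ∎

### 4.2 Rado's constant and packing density

*Proof of Theorem 2.* The first inequality follows from Lemma 7, as $c\le\frac12$. The second is Lemma 6. For the third, we apply Lemma 12.

First, let $c>0.445$. Set $\tau=0.305$, so that $\frac34-\tau=0.445<c$. Take the $(1,3)$-majorant from Lemma 10(a) with $r=\tau$. By Lemma 11,

$$\mathbb E\psi(Z)=\frac43\cdot0.305+0.195^2<0.4447<c .$$

This proves the bound with $n=2$.

Now let $c>\frac38$. Set $\tau=\frac38$, so that $\frac34-\tau=\frac38<c$. Lemma 11 gives

$$\mathbb E|Z-Z'|=\frac{80+36+27}{384}=\frac{143}{384}.$$

The majorant from Lemma 10(b) with $M=144$ thus satisfies $\mathbb E\psi(Z)=\frac{144}{384}=\frac38<c$. This proves the bound with $n=143$. ∎

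*Proof of Corollary 3.* Choosing $\theta=\frac32$ in (2) shows that

$$\ln a_1\big(\tfrac38\big)\ge-\frac9{16}-\ln\frac{2(1-e^{-3/2})}3>0.0954>\ln1.1 .$$

Since $a_1$ is continuous and $a_1(\frac12)=1$, there is a $c\in(\frac38,\frac12)$ with $b/2<a_1(c)<a$. Let $K_d$ be the truncated cube $T_c$ in dimension $d$.

By (2) and Lemma 7, we have $a^d\delta(K_d)\ge a^d\operatorname{vol}K_d\to\infty$. All terms of this sequence are positive, so it is bounded below by some $C>0$. On the other hand, Theorem 2 and (2) give

$$b^df(K_d)\le\Big(\frac b{2a_1(c)}\Big)^de^{o(d)},$$

which tends to $0$ exponentially fast.

For $a\in(1,1.2)$, the value $b=1+a$ is admissible. This contradicts Conjecture 1 with $k=0$. For $a\in(1,1.1]$, every positive $b<2a$ is admissible, while Lemma 6 shows that the conclusion of the conjecture does hold with base $2a$. ∎

*Proof of Theorem 4.* The lower bounds follow from Lemma 7. For the upper bounds, let $Z$ be uniform in $J$. If $\psi$ is a $(1,M)$-majorant with $\mathbb E\psi(Z)<c$, then Lemmas 8 and 9 give $\rho(T_c)\le M-1+e^{-\Omega(d)}$.

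For $c>\frac49$, take the majorant from Lemma 10(a) with $r=\frac16$. It satisfies $\mathbb E\psi(Z)=\frac29+2(\frac13)^2=\frac49<c$.

For $c>\frac13$, note that $\mathbb E|Z-Z'|=\frac13$. Take the majorant from Lemma 10(b) with a constant $M$ such that $\frac M{3(M-1)}<c$. ∎

## 5 Rounded cubes

Fix $c\in(\frac16,\frac13)$ and set

$$M=\Big\lfloor\frac1{6c-1}\Big\rfloor+1\ge2,\qquad\gamma=\frac12\Big(c-\frac{M+1}{6M}\Big).$$

Since $M>1/(6c-1)$, we have $\gamma\in(0,1)$. In this section, all constants depend only on $c$.

### 5.1 Sliding a window in one dimension

The following inequality resembles (4). The difference is that it averages over all positions of a window that contains the given points.

**Lemma 13.** *There is a bounded measurable function $g\colon J\to\mathbb R$ with $\int_Jg=0$ and the following property. Let $t_1,\dots,t_M\in\mathbb R$ have pairwise distances less than $1$. Let $Y$ be uniform in the interval $\{y\mid t_i-y\in J\text{ for all }i\}$. Then*

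$$\mathbb E\Big[\frac1M\sum_{i=1}^Mg(t_i-Y)\Big]\ \ge\ \frac1{M(M-1)}\sum_{i\ne j}(t_i-t_j)^2-\frac{M+1}{6M}-\gamma .$$

*Proof.* Let $\theta=\sqrt\gamma$. Let $h$ be $1/\theta$ times the indicator function of $(\frac12-\theta,\frac12)$. Define

$$g(\xi)=\frac{2M}{M-1}\Big(\xi^2-\frac1{12}+\frac{h(\xi)-1}{6M^2}\Big).$$

Then $\int_Jg=0$.

Let $S$ be the length of the interval of $Y$, and set $\bar S=\max\{S,\theta\}$. Let $\bar t$ be the mean of the $t_i$, and set $v=\frac1M\sum_i(t_i-\bar t)^2$. Since $Y$ has variance $S^2/12$,

$$\mathbb E\Big[\frac1M\sum_i(t_i-Y)^2\Big]=v+\mathbb E(\bar t-Y)^2\ge v+\frac{\bar S^2-\theta^2}{12}.$$

The variable $\max_it_i-Y$ is uniform in $(\frac12-S,\frac12)$. As $h\geq 0$, this gives

$$\mathbb E\Big[\frac1M\sum_ih(t_i-Y)\Big]\ge\frac1{M\bar S}.$$

By the inequality of arithmetic and geometric means, $\bar S^2+2/(M^3\bar S)\ge3/M^2$. Combining these three estimates yields

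$$\mathbb E\Big[\frac1M\sum_ig(t_i-Y)\Big]\ge\frac{2M}{M-1}\Big(v-\frac{1-M^{-2}}{12}-\frac{\theta^2}{12}\Big)\ge\frac{2M}{M-1}\,v-\frac{M+1}{6M}-\gamma .$$

The claim follows from the identity $\sum_{i\ne j}(t_i-t_j)^2=2M^2v$. ∎

### 5.2 Bounding the volume of crowded windows

Fix $g$ as in Lemma 13 and a constant $G\ge|g|$. Fix also numbers $\frac1{12}<s_1<s_2<\frac c2$. For $j\in\{1,2\}$, let

$$W_j=\{\xi\in J^d\mid m_2(\xi)\le s_j\}.$$

By Hoeffding's inequality, $\operatorname{vol}W_1=1-e^{-\Omega(d)}$.

Choose an integer $n\geq 1$ with $\frac{2(n+1)}ns_2<c$. For $p=2$, $Z=0$ and $n+1$ points, Lemma 10(b) gives the majorant $\psi(t)=\frac{2(n+1)}nt^2$. Since $W_2\subseteq X_\psi$, Lemma 9 shows that

$$\alpha_{R_c}(W_2)\le n.\tag{5}$$

Next, let $\ell=\lceil1/(2(s_2-s_1))\rceil$. Partition the $d$ coordinates into $\ell$ blocks whose sizes differ by at most one. For large $d$, every block $B$ satisfies

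$$\frac d{2\ell}\le|B|\le4(s_2-s_1)d .$$

For $\xi\in J^d$, write $g_B(\xi)=\frac1{|B|}\sum_{k\in B}g(\xi_k)$. We define the exceptional set

$$E=\{\xi\in J^d\mid g_B(\xi)>\gamma/2\text{ for some block }B\}.$$

Since $\int_Jg=0$, Hoeffding's inequality gives $\operatorname{vol}E=e^{-\Omega(d)}$.

For a finite set $A\subset\mathbb R^d$, let

$$U_A=\{y\mid A\subseteq y+W_1\},\qquad U'_A=\{y\mid A\subseteq y+W_2\text{ and }A\cap(y+E)\ne\emptyset\}.$$

**Lemma 14.** *If $d$ is sufficiently large, then every $R_c$-separated set $A$ of $M$ points satisfies $\operatorname{vol}U_A\le\frac{2G}\gamma\operatorname{vol}U'_A$.*

*Proof.* We may assume that $U_A\neq\emptyset$. The set of all $y$ with $A\subseteq y+J^d$ is then a non-empty box $\prod_kI_k$. By (3), any two distinct points $x,x'\in A$ satisfy $m_2(x-x')\ge c$.

For $Y_k$ uniform in $I_k$, set $\varphi_k=\mathbb E\big[\frac1M\sum_{x\in A}g(x_k-Y_k)\big]$. Applying Lemma 13 in each coordinate gives

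$$\frac1d\sum_{k=1}^d\varphi_k\ge c-\frac{M+1}{6M}-\gamma=\gamma .$$

Hence there is a block $B$ with $\frac1{|B|}\sum_{k\in B}\varphi_k\ge\gamma$.

Write $y=(y_B,y_{B^c})$ and $I_B=\prod_{k\in B}I_k$. The function

$$\Gamma(y_B)=\frac1M\sum_{x\in A}\frac1{|B|}\sum_{k\in B}g(x_k-y_k)$$

is at most $G$, and its average over $I_B$ is at least $\gamma$. Thus the set $D=\{y_B\in I_B\mid\Gamma(y_B)>\gamma/2\}$ satisfies $\operatorname{vol}D\ge\frac\gamma{2G}\operatorname{vol}I_B$.

Let $\Pi$ be the projection of the convex set $U_A$ onto the coordinates outside $B$. Then $U_A\subseteq I_B\times\Pi$. It therefore suffices to show that $D\times\Pi\subseteq U'_A$.

Let $y\in D\times\Pi$. For every $x\in A$, we have $x-y\in J^d$ and

$$m_2(x-y)\le s_1+\frac{|B|}{4d}\le s_2 .$$

This shows that $A\subseteq y+W_2$. Moreover, $\Gamma(y_B)>\gamma/2$ implies $g_B(x-y)>\gamma/2$ for some $x\in A$. This point lies in $y+E$, so $y\in U'_A$. ∎

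*Proof of Theorem 5.* The lower bounds follow from Lemma 7. For the upper bound, let $P\subset[0,L]^d$ be $R_c$-separated, and set $N(y)=|P\cap(y+W_1)|$. The function $N$ vanishes outside a cube of side length $L+1$. Every integer $N\ge0$ satisfies $N\le M-1+\binom NM$. With $A$ ranging over the $M$-element subsets of $P$, we obtain

$$|P|\operatorname{vol}W_1=\int N(y)\,dy\le(M-1)(L+1)^d+\sum_A\operatorname{vol}U_A .$$

By (5), a given point $y$ lies in at most $2^n$ of the sets $U'_A$. It lies in none of them if $P\cap(y+E)=\emptyset$. Lemma 14 therefore gives

$$\sum_A\operatorname{vol}U_A\le\frac{2G}\gamma\sum_A\operatorname{vol}U'_A\le\frac{2^{n+1}G}\gamma\int|P\cap(y+E)|\,dy=\frac{2^{n+1}G}\gamma\,|P|\operatorname{vol}E .$$

We conclude that $(1-e^{-\Omega(d)})|P|\le(M-1)(L+1)^d$, where the error term does not depend on $L$ or $P$. Letting $L\to\infty$ yields $\rho(R_c)\le M-1+e^{-\Omega(d)}$.

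Finally, $M-1=1$ for $c\in(\frac14,\frac13)$, and $M-1=2$ for $c\in(\frac29,\frac14]$. ∎

### 5.3 Tightness of the bounds

The exponentially small error term in Theorem 5 cannot be removed, since the cubic lattice is not exactly optimal. We show this with a lattice that is known from tilings by notched cubes [Ste90].

**Proposition 15.** *For $c\in(\frac14,\frac13)$, we have $\rho(R_c)\ge\big(1-(1-\sqrt c)^d\big)^{-1}$. Consequently, $\delta(R_c)=(1+e^{-\Theta(d)})\operatorname{vol}R_c$.*

*Proof.* Let $\varepsilon=1-\sqrt c<\frac12$. Consider the lattice of all vectors $(z_k-\varepsilon z_{k-1})_{k}$ with $z\in\mathbb Z^d$, where indices are taken modulo $d$. Its determinant is $1-\varepsilon^d$.

Suppose that $z\ne0$ yields a vector of $\ell_\infty$-norm less than $1$. Choose $k$ with $|z_k|=\|z\|_\infty$. Then

$$1>|z_k-\varepsilon z_{k-1}|\ge(1-\varepsilon)|z_k| .$$

This forces $|z_k|=1$ and then $z_{k-1}=z_k$. Repeating the argument shows that $z=\pm\mathbf 1$.

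The corresponding lattice vector is $\pm\sqrt c\,\mathbf 1$, which has $m_2=c$. By (3), the lattice is $R_c$-separated. The second claim follows together with Theorem 5. ∎

Some lower bound on $c$ is also necessary in Theorems 4 and 5. If $c<2^{-p-1}$, then $2^pc<\frac12$. A greedily chosen binary code with minimum distance at least $2^pcd$ then has exponentially many words, because a Hamming ball of that radius contains an exponentially small fraction of $\{0,1\}^d$. By Lemma 7, the ratio $\delta(K_{p,c})/\operatorname{vol}K_{p,c}$ grows exponentially in $d$. This applies to $T_c$ for $c<\frac14$ and to $R_c$ for $c<\frac18$.
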